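\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Optimal Asymptotic Competitive Ratio\\ for Online Dispersion in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em online dispersion} problem, points arrive and depart over time. Each point receives a fixed location in a polygon on arrival, and the points present must stay far from one another and from the boundary. Chen, Li and Li showed that the best competitive ratio on a segment is $2\ln 2$, and that in a square it lies between $1.183$ and $1.591$.

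We determine the optimal asymptotic competitive ratio in the plane. In every polygon it equals
$$\sqrt{4\ln 2/\sqrt3}=1.2652\ldots$$
A deterministic polynomial-time algorithm attains this ratio, and no randomized algorithm does better, whatever its running time. Geometrically, if $\delta_n$ is the minimum distance among the first $n$ terms of an infinite sequence in a polygon of unit area, then the largest possible value of $\liminf n\delta_n^2$ is $1/\ln 4$. This is the planar counterpart of a 1949 theorem of de Bruijn and Erd\H{o}s.

Although the best offline packing is hexagonal, the best online packing is {\em square}: an optimal algorithm has to put almost every point, in logarithmic density, at the center of a nearly exact square of earlier points. The main tool is a sharp inequality for the change of a Voronoi diagram under the insertion of one point.
\end{abstract}

\section{Introduction}

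Facilities, sensors and sample points are often placed one at a time, with no knowledge of how many will follow and no way to move the earlier ones. If their number is known and large, the best way to keep them apart in a planar region is classical: use the hexagonal lattice. If it is unknown, every prefix of the sequence has to be a good packing, and each point must also leave suitable holes for its successors. How much distance does this cost, and which pattern should replace the hexagonal one?

Chen, Li and Li \cite{CLL} formalized the question as the {\em online all-time worst-case} (ATWC) dispersion problem. They solved it on a segment, where the optimal competitive ratio is $2\ln 2$. For a square they proved a lower bound of $1.183$ and gave a $1.591$-competitive algorithm. They asked for better bounds, whether the bound $2\ln2$ persists in higher dimensions, and what randomization can achieve. Their lower bounds for the segment and the square are obtained by letting the number of points tend to infinity. In this paper we solve the planar problem in that regime.

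\subsection{Main Results}

Throughout the paper, $|P|$ is the area of the polygon $P$ and
$$c^*\triangleq\sqrt{\frac{4\ln 2}{\sqrt3}}=1.2652\ldots$$
We show that $c^*$ is the optimal asymptotic competitive ratio in every polygon; see Table~\ref{table:summary}. Thus, once the number of points is large, neither the shape of the polygon nor the use of randomness matters, and being online costs strictly less in the plane than on a segment.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{0.3\textwidth}|p{0.45\textwidth}|}
\hline
 & Chen, Li and Li \cite{CLL} & This paper\\ \hline
Lower bound & $1.183$ in a square, for deterministic algorithms & $c^*$ in every polygon, also for randomized algorithms (Theorem \ref{thm:lower})\\ \hline
Upper bound & $1.591$ in a square and $2+\epsilon$ in general, for every $m$ & $c^*+O(m^{-1/2})$ in every polygon (Theorem \ref{thm:upper})\\ \hline
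Structure & --- & Optimal algorithms must build squares (Corollary \ref{cor:squares})\\ \hline
\end{tabular}
\end{center}
\caption{The online ATWC problem in the plane. Here $m$ is the largest number of points present at one time.}
\label{table:summary}
\end{table}

The lower bound is the hard part. It follows from an inequality about arbitrary sequences (Theorem~\ref{thm:sum}): if $x_1,\dots,x_n\in P$ and $r_j$ is the distance from $x_j$ to its nearest predecessor, then
\begin{equation}\label{eq:intro}
\sum_{j=2}^n r_j^2\le \frac{|P|}{\ln 4}\ln n+O(1).
\end{equation}
This is sharp up to the additive constant. We prove it with a potential that drops by at least $r^2\ln2$ whenever a point is inserted at distance $r$ from the existing ones (Theorem \ref{thm:insert}). There is little room for error. Nested hexagonal lattices give the ratio $\sqrt{(3\ln3)/2}\approx1.2837$, which is within $1.5\%$ of $c^*$, and the potential has to tell the two patterns apart.

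The matching algorithm places points at complex logarithms of odd Gaussian integers. Locally these points form nested square lattices, whose scale varies across the polygon so that different parts are refined at different times.

\paragraph{Discussion and future directions.}
Our lower bound applies to the strict competitive ratio as well, but the matching upper bound is asymptotic. The strict ratio of a particular polygon also depends on instances with few points, and we do not determine it. For the square, our result and \cite{CLL} place it between $1.265$ and $1.591$. We also leave open the asymptotic ratio in dimension three and above, since our potential relies on angle identities special to the plane.

\subsection{Related Work}

\paragraph{Sequences with large minimum distance.}
De Bruijn and Erd\H{o}s \cite{dBE} proved that, on a circle of length one, the smallest gap $\delta_n$ among the first $n$ terms of a sequence satisfies $\liminf n\delta_n\le1/\ln4$. Equality holds for $\log_2(2n-1)\bmod 1$; see also \cite{BC}. The ratio $2\ln 2$ in \cite{CLL} is the same constant, and our algorithm is a complex version of this logarithmic sequence. The question in higher dimensions goes back at least to Groemer \cite{Groemer}. We know of no earlier determination of the Euclidean constant in a dimension above one. The recent work of Korsky \cite{Korsky} resolves a different problem from \cite{dBE}, on sums of consecutive gaps on the circle. Logarithms of complex lattice points were studied for their pair correlations by Parkkonen and Paulin \cite{PP}.

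\paragraph{Incremental designs.}
Teramoto, Asano, Katoh and Doerr \cite{TAKD} and Pronzato and Zhigljavsky \cite{PZ} measure each prefix by the ratio of its covering radius to its packing radius. Greedy insertion is optimal for that objective, and it produces nested square lattices when started at the center of a square \cite{PZ}. For dispersion this greedy sequence is not optimal, because it refines the whole square at the same scale.

\paragraph{Nearest predecessors.}
The left side of (\ref{eq:intro}) is the total squared edge length of the {\em on-line nearest-neighbour graph}, which Penrose and Wade \cite{PW} and Wade \cite{Wade} studied for random points. Inequality (\ref{eq:intro}) gives its worst case. Our proof uses standard facts on Voronoi and power diagrams, for which see \cite{Aur}.

\section{The Online Dispersion Problem}\label{sec:prelim}

We use the model of \cite{CLL}. A {\em polygon} $P$ is a finite union of closed triangles with disjoint interiors, so it may be non-convex or have holes. Constants in $O(\cdot)$ may depend on $P$. Write $dis$ for Euclidean distance, and let
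$$Disp(n;P)\triangleq\max_{x_1,\dots,x_n\in P}\ \min\Big\{\min_{j} dis(x_j,\partial P),\ \min_{j\ne l}dis(x_j,x_l)\Big\}.$$

An instance $S$ is a finite list of arrival and departure times. An online algorithm locates each point in $P$ when it arrives, with no information about later events. Its value $ALG(S)$ is the smallest distance that ever occurs between two points present together, or between a point and $\partial P$. Let $m(S)$ be the largest number of points present at one time. The offline optimum is $Disp(m(S);P)$ \cite[Claim 2]{CLL}, because that many locations are needed and can be reused.

The {\em strict competitive ratio} of an algorithm is the supremum over $S$ of $Disp(m(S);P)/\mathbb E[ALG(S)]$, where the expectation is over the algorithm's random choices. Its {\em asymptotic competitive ratio} is
$$\limsup_{m\to\infty}\ \sup_{S:\,m(S)=m}\frac{Disp(m;P)}{\mathbb E[ALG(S)]},$$
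which is at most the strict one.

\begin{claim}\label{clm:disp}
$Disp(n;P)=\sqrt{2|P|/(\sqrt3\,n)}+O(1/n)$. The same holds if distances to the boundary are ignored.
\end{claim}

\begin{proof}
By Oler's inequality \cite{Oler}, a compact convex set of area $A$ and perimeter $L$ contains at most $2A/(\sqrt3t^2)+L/(2t)+1$ points with mutual distances at least $t$. Summing over the triangles of $P$ gives at most $2|P|/(\sqrt3t^2)+O(1/t)$ points. Conversely, a hexagonal lattice of spacing $t$ has $2|P|/(\sqrt3t^2)-O(1/t)$ points in $P$ at distance at least $t$ from $\partial P$.
\end{proof}

\section{A Potential for Planar Point Sets}\label{sec:potential}

For a finite set $X\subset\mathbb R^2$, let $\rho_X(x)=dis(x,X)$. An edge $e$ of the Voronoi diagram of $X$ separates two sites $q,q'$. It subtends the same angle $\theta_e$ at both of them, whether or not it is bounded. Define
$$W(X)\triangleq\sum_{e}|q-q'|^2\,\theta_e
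\qquad\text{and}\qquad
\mu\triangleq\frac12-\frac1\pi-\frac{2\ln2}{\pi^2}=0.041229\ldots$$
Our potential is $\int\ln\rho_X-\frac\mu2W(X)$. We only need its differences, which are finite. For $p\notin X$ in the interior of the convex hull of $X$, the {\em drop} caused by $p$ is
$$G(X,p)\triangleq\int_{\mathbb R^2}\ln\frac{\rho_X(x)}{\rho_{X\cup\{p\}}(x)}\,dx+\frac\mu2\Big(W(X\cup\{p\})-W(X)\Big).$$
The integrand vanishes outside the bounded Voronoi cell of $p$.

To see why both terms are needed, insert the center of a regular triangle, square or hexagon of circumradius $1$. The integral equals $0.785\ldots$, $\ln2=0.693\ldots$ and $0.641\ldots$, respectively, while $W$ changes by $-\pi$, $0$ and $\pi$. The second term thus moves the surplus of triangular holes to hexagonal ones. In a bounded region $W$ stays bounded, so this transfer costs nothing in the long run.

A set is in {\em general position} if no three of its points are collinear and no four are cocircular. Let $0<\epsilon<1$ and $r=dis(p,X)$. We call $p$ an {\em $\epsilon$-square center} for $X$ if some square with center $p$ and circumradius $r$ has each of its vertices at distance at most $\epsilon r$ from $X$.

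\begin{theorem}\label{thm:insert}
Let $X\cup\{p\}$ be in general position, with $p\notin X$ in the interior of the convex hull of $X$, and let $r=dis(p,X)$. Then
$$G(X,p)\ge r^2\ln2.$$
Moreover, for each $\epsilon\in(0,1)$ there is $c_\epsilon\in(0,1]$, depending only on $\epsilon$, such that $G(X,p)\ge(1+c_\epsilon)r^2\ln2$ unless $p$ is an $\epsilon$-square center for $X$.
\end{theorem}

\begin{proof}[Proof ideas]
The new point can have any number of Voronoi neighbors, so the inequality has unboundedly many variables. We shrink the cell of $p$ through a family of convex polygons $V_w$, whose vertices trace the Voronoi edges that $p$ destroys. This expresses $G(X,p)$ as an integral over $w$ of a sum over the vertices of $V_w$. After subtracting a suitable total derivative, each vertex contributes at least a multiple of its exterior angle, where the multiple depends only on $w$. The exterior angles add up to $2\pi$, and the resulting bound integrates to $r^2\ln2$. The inequality for one vertex reduces to locating the roots of a cubic. Appendix \ref{app:potential} contains the full proof.
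\end{proof}

\section{The 2-Dimensional Online All-Time Worst-Case Problem}\label{sec:2d}

\subsection{The Lower Bound}

For a sequence $x_1,x_2,\ldots$ and $j\ge2$, let $r_j=\min_{l<j}|x_j-x_l|$. Call $j$ {\em $\epsilon$-bad} if $x_j$ is not an $\epsilon$-square center for $\{x_1,\dots,x_{j-1}\}$.

\begin{theorem}\label{thm:sum}
For each polygon $P$ there is a constant $C_P$ such that, for all $n$, all $x_1,\dots,x_n\in P$ and all $\epsilon\in(0,1)$,
$$\sum_{j=2}^nr_j^2+c_\epsilon\sum_{j\le n,\ j\text{ $\epsilon$-bad}}r_j^2\ \le\ \frac{|P|}{\ln4}\ln n+C_P.$$
\end{theorem}

\begin{proof}[Proof ideas]
Surround $P$ by auxiliary sites and add up Theorem \ref{thm:insert} along the sequence. The drops telescope. Since $n$ small disks cover little area, the integral of $\ln\rho$ over $P$ cannot fall below $-\frac12|P|\ln n-O(1)$. See Appendix \ref{app:sum}.
\end{proof}

\begin{theorem}\label{thm:lower}
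In every polygon, every deterministic or randomized online algorithm for the ATWC problem has asymptotic competitive ratio at least $c^*$.
\end{theorem}

\begin{proof}
Let $S_n$ be the instance in which one point arrives at each of the times $0,\dots,n-1$ and all depart at time $n$. An online algorithm defines a random infinite sequence whose first $n$ terms are its output on $S_n$, and $ALG(S_n)\le r_n$. Suppose that its asymptotic ratio is less than $\alpha$. Then for all large $j$,
$$\mathbb E[r_j^2]\ge\mathbb E[ALG(S_j)]^2\ge Disp(j;P)^2/\alpha^2.$$
Summing, and using Claim \ref{clm:disp} and Theorem \ref{thm:sum}, we obtain
$$\frac{2|P|}{\sqrt3\,\alpha^2}\ln n\le\frac{|P|}{\ln4}\ln n+o(\ln n).$$
Hence $\alpha\ge c^*$.
\end{proof}

\begin{corollary}\label{cor:squares}
Let $x_1,x_2,\ldots$ be the sequence produced on the instances $S_n$ by a deterministic algorithm of asymptotic ratio $c^*$. For every $\epsilon\in(0,1)$, the $\epsilon$-bad indices have logarithmic density zero: the sum of $1/j$ over the $\epsilon$-bad $j\le n$ is $o(\ln n)$.
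\end{corollary}

\begin{proof}
By Claim \ref{clm:disp}, $r_j^2\ge(1-o(1))|P|/(j\ln4)$. The first sum in Theorem \ref{thm:sum} therefore leaves only $o(\ln n)$ for the second, and each late term of the second is at least a constant times $1/j$.
\end{proof}

\subsection{A Polynomial-Time Online Algorithm}

Identify the plane with $\mathbb C$. The square lattices $(1+\ii)^\ell\,\mathbb Z[\ii]$, $\ell\in\mathbb Z$, are nested: each arises from the next coarser one by adding the centers of its squares. Used directly, they waste half of the capacity just after each refinement begins. We spread this loss evenly over time by taking their preimages under an exponential map.

Let $T$ be one of the triangles of $P$, with vertices $v_0,v_1,v_2$. Let $\lambda=\lambda_T$ be the complex number with $\re(\lambda(v_j-v_0))=j\ln\sqrt2$ for $j=1,2$, and put $g(x)=e^{\lambda(x-v_0)}$. A Gaussian integer is {\em odd} if it is not divisible by $1+\ii$. A {\em candidate} of $T$ is a point $x\in\mathbb C$ with
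$$g(x)=(1+\ii)^\ell\zeta\qquad\text{for some $\ell\in\mathbb Z$ and some odd }\zeta\in\mathbb Z[\ii].$$
This representation is unique. The {\em radius} of $x$ is $r(x)=1/|\lambda\zeta|$, and $x$ is {\em proper} if $x\in T$. The next lemma is proved in Appendix \ref{app:cand}.

\begin{lemma}\label{lem:cand}
Distinct candidates of $T$ with radii at least $t$ are at distance at least $t-|\lambda|t^2/2$. As $t\to0$, the number of proper candidates of $T$ with radius at least $t$ is $|T|/(t^2\ln4)+O(1/t)$.
\end{lemma}

For fixed $T$ and $\zeta$, the candidates form a translate of the lattice generated by $\log(1+\ii)/\lambda$ and $2\pi\ii/\lambda$. So we can write down $O(1)$ of them that include all the proper ones. Do this for all $T$ and $\zeta$, and sort the result by non-increasing radius. Fix an integer $C\ge3+\max_T|\lambda_T|/2$, and delete a finite initial segment so that all remaining radii are at most $1/(2C)$. Call the resulting list $\mathcal L$.

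The candidates have to be rounded, and the rounding error of an early point eventually exceeds the current minimum distance. Algorithm \ref{alg:main} deals with this by skipping every candidate that conflicts with an earlier position. It handles departures by reusing positions, as in \cite{CLL}.

\begin{algorithm}[htbp]
\caption{An online algorithm for the ATWC problem in a polygon.}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Maintain the set $Q$ of positions created so far, initially empty.
\STATE On a departure, mark the point's position as free.
\STATE On an arrival, use a free position of $Q$ if there is one. Otherwise:
\REPEAT
\STATE Take the next candidate $x$ from $\mathcal L$. Let $T$ be its triangle and $r$ its radius.
\STATE Compute a rational point $\tilde x$ with $|\tilde x-x|\le r^4$ and a rational $\tau\in[r-Cr^2,\ r-(C-1)r^2]$.
\UNTIL{$\tilde x\in T$ and $dis(\tilde x,\,Q\cup\partial T)\ge\tau$}
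\STATE Add $\tilde x$ to $Q$ and put the new point there.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
On every instance $S$ with $m(S)=m$, Algorithm \ref{alg:main} achieves
$$ALG(S)\ge\sqrt{\frac{|P|}{m\ln4}}-O(1/m),$$
and hence ratio at most $c^*+O(m^{-1/2})$. For a fixed polygon with rational vertices, its running time per event is polynomial in $m$.
\end{theorem}

\begin{proof}[Proof ideas]
A proper candidate of radius about $t$ is skipped only if it is near the boundary of its triangle, or near a rounded candidate of radius more than $\sqrt t$. Each case accounts for $O(1/t)$ of the $\Theta(1/t^2)$ candidates. See Appendix \ref{app:upper}.
\end{proof}

The sequence of positions created by Algorithm \ref{alg:main} has $r_j^2\ge|P|/(j\ln4)-O(j^{-3/2})$, so (\ref{eq:intro}) is sharp. Theorems \ref{thm:sum} and \ref{thm:upper} also give the planar de Bruijn--Erd\H{o}s constant.

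\begin{corollary}
For an infinite sequence in a polygon $P$, let $\delta_n=\min_{l<j\le n}|x_j-x_l|$. The maximum of $\liminf_{n\to\infty}n\delta_n^2$ over all such sequences is $|P|/\ln4$.
\end{corollary}

\paragraph{Remark.}
The proof of Theorem \ref{thm:lower} uses only distances between points. By Claim \ref{clm:disp}, $c^*$ is therefore also the optimal asymptotic ratio for dispersion without the boundary condition.

\appendix

\section{Proofs for Section \ref{sec:potential}}\label{app:potential}

The drop is invariant under translation and scales like an area. We therefore assume that $p=0$ and $r=1$, so that $|q|\ge1$ for all $q\in X$. We identify the plane with $\mathbb C$ and write $q\cdot x=\re(\bar qx)$. For $w\ge0$ and $z$ with $\im z>0$, we use the three angles
\begin{equation}\label{eq:angles}
\varphi=\arg z,\qquad\gamma=\arg(z+w),\qquad\omega=\varphi-\gamma=\arg\Big(1+\frac{w}{|z|}e^{\ii\varphi}\Big).
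\end{equation}
They satisfy $0<\gamma\le\varphi<\pi$.

\subsection{A Formula for the Drop}

Let
$$h(x)=\rho_X(x)^2-|x|^2=\min_{q\in X}\big(|q|^2-2q\cdot x\big),\qquad V_w=\{x:h(x)\ge w\}.$$
Since $0$ is interior to the convex hull of $X$, the sets $V_w$ are compact, and $h$ has a maximum $w_*\ge h(0)=1$. The set $V_0$ is the Voronoi cell of the new point. For $0\le w<w_*$, the set $V_w$ is a convex polygon. Each of its sides belongs to one site $q$: it lies in the Voronoi cell $C_q$ of $q$ with respect to $X$, and has outer normal $q$.

Let $\nu$ be the measure on the Voronoi edges of $X$ that assigns to a piece of an edge the angle it subtends at either of its two sites. Put
$$\Xi(w)=\nu(V_w).$$
No two sites are collinear with $0$, so $h$ is affine and non-constant along every edge. Thus $\Xi$ is continuous and piecewise smooth on $[0,w_*]$, and $\Xi(w_*)=0$.

Call $w\in[0,w_*)$ {\em regular} if it is not the value of $h$ at a Voronoi vertex of $X$. All but finitely many $w$ are regular, and $0$ is regular by general position. For regular $w$, the vertices of $V_w$ are exactly the points of the Voronoi edges at which $h=w$. To such a vertex we attach the number
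$$z=\bar qq',$$
where $q$ and $q'$ are the sites of the sides before and after it in counterclockwise order. Then $\im z>0$ and $|z|\ge1$, and $\varphi=\arg z$ is the exterior angle at the vertex. A sum without an index will run over the vertices of $V_w$.

\begin{claim}\label{clm:formula}
We have $\Xi(0)=\pi$, and for regular $w$,
\begin{equation}\label{eq:sums}
\sum\varphi=2\pi,\qquad\sum\gamma=\pi+\Xi,\qquad\sum\omega=\pi-\Xi,\qquad\sum\frac{\im z}{|z+w|^2}=-\Xi'.
\end{equation}
Moreover,
\begin{equation}\label{eq:drop}
G(X,0)=\int_0^{w_*}I(w)\,dw,\qquad\text{where}\quad I(w)=\frac{\Xi(w)}2+\mu\sum\frac{\re z\,\im z}{|z+w|^2}.
\end{equation}
\end{claim}

\begin{proof}
Let $\theta_q(w)$ be the angle subtended at $q$ by its side of $V_w$, or $0$ if it has no side. The bounded set $C_q\cap V_w$ is cut off from the convex cell $C_q$ by the line $2q\cdot x=|q|^2-w$, and $q$ lies on the other side of this line. So a ray from $q$ crosses the side of $q$ exactly when it leaves $C_q$ at a point of $V_w$. Hence
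\begin{equation}\label{eq:cap}
\theta_q(w)=\nu(\partial C_q\cap V_w),\qquad\sum_{q\in X}\theta_q(w)=2\,\Xi(w).
\end{equation}

Consider a vertex $x$ with sites $q,q'$, and let $R=\rho_X(x)$. Write $q=x+Rue^{-\ii\alpha}$ and $q'=x+Rue^{\ii\alpha}$, with $|u|=1$ and $0<\alpha<\pi$. Since $w=R^2-|x|^2$,
$$z+w=2R\,(x\cdot u+R\cos\alpha)\,e^{\ii\alpha}.$$
The imaginary part is positive, so $\alpha=\gamma$. As $x$ moves along its Voronoi edge, $u$ stays fixed. Therefore
\begin{equation}\label{eq:dnu}
d\nu=|d\gamma|=\frac{\im z}{|z+w|^2}\,|dw|,
\end{equation}
which gives the last identity of (\ref{eq:sums}). The first is the sum of the exterior angles.

On the side of $q$ we have $q\cdot(q-x)=(|q|^2+w)/2>0$, so $\beta=\arg((q-x)/q)$ lies in $(-\pi/2,\pi/2)$. Traverse $\partial V_w$ counterclockwise. Along the side of $q$, the angle $\beta$ decreases by $\theta_q(w)$. At a vertex it jumps by $2\gamma-\varphi$ modulo $2\pi$. In fact it jumps by exactly this amount, since both the jump and $2\gamma-\varphi$ lie in $(-\pi,\pi)$. The total change of $\beta$ is zero, so $\sum(2\gamma-\varphi)=2\,\Xi$ by (\ref{eq:cap}). This proves the two middle identities. At $w=0$ all $\omega$ vanish, so $\Xi(0)=\pi$.

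Let $f=\ln(\rho_X(x)/|x|)$ on $V_0$. The vector field $xf(x)$ vanishes on $\partial V_0$, tends to zero at the origin, and is locally Lipschitz elsewhere. In $C_q$ its divergence is $2f-q\cdot(q-x)/|q-x|^2$. By the divergence theorem,
$$2\int_{V_0}f\,dx=\sum_{q\in X}\int_{C_q\cap V_0}\frac{q\cdot(q-x)}{|q-x|^2}\,dx.$$
As $w$ grows, the side of $q$ sweeps $C_q\cap V_0$ at normal speed $1/(2|q|)$. The integral of the last integrand along this side is $|q|\theta_q(w)$. By (\ref{eq:cap}), it follows that $\int_{V_0}f\,dx=\frac12\int_0^{w_*}\Xi\,dw$.

Finally, inserting $0$ deletes the parts of the old edges inside $V_0$ and creates the sides of $V_0$. Using (\ref{eq:cap}) again,
\begin{align*}
W(X\cup\{0\})-W(X)&=\sum_{q\in X}|q|^2\theta_q(0)-\int_{V_0}|q-q'|^2\,d\nu\\
&=\int_{V_0}\big(|q|^2+|q'|^2-|q-q'|^2\big)\,d\nu=2\int_{V_0}\re z\,d\nu.
\end{align*}
Together with (\ref{eq:dnu}), this proves (\ref{eq:drop}).
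\end{proof}

\subsection{Three Auxiliary Functions}

For $w\in[0,1]$, put
$$\sigma=1+w^2,\qquad\psi=\arctan w,\qquad N=\frac{4\psi}\pi-\frac{2w^2}\sigma,\qquad M=\frac12\int_0^wN-2\mu\psi.$$
With $y=\pi/2-2\psi$, we have
\begin{equation}\label{eq:y}
\sin y=\frac{1-w^2}\sigma,\qquad\cos y=\frac{2w}\sigma,\qquad N=\sin y-\frac{2y}\pi.
\end{equation}
So $N>0$ on $(0,1)$. Since $N'=4/(\pi\sigma)-4w/\sigma^2$, the zeros of $N$ at $0$ and $1$ are simple. Also
$$\int_0^1N=\frac\pi2-1-\frac{2\ln2}\pi=\pi\mu,$$
so $M(0)=M(1)=0$. This is the reason for the value of $\mu$. It follows that
$$k=\frac MN,\qquad b=\frac12-k',\qquad a=\frac2\pi\Big(b\psi-\frac k\sigma\Big)$$
are smooth functions on $[0,1]$. Let $\kappa=2(\pi-1)/(\pi-2)=3.7519\ldots$ By l'H\^opital's rule, $k(0)=-\pi\mu/2$ and $k(1)=(\kappa-1)\mu$. Differentiating $kN=M$ gives
\begin{equation}\label{eq:ode}
bN=kN'+\frac{2\mu}\sigma.
\end{equation}
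We have $\pi a/2=\psi/2-(k\psi)'$ and $\int_0^1\psi=\pi/4-(\ln2)/2$. Hence $2\pi\int_0^1a=\pi/2-\ln2-\pi k(1)$, and
\begin{equation}\label{eq:total}
\pi\int_0^1(b-2a)\,dw=\ln2+\pi k(0).
\end{equation}

\begin{claim}\label{clm:k}
$-\pi\mu/2\le k(w)\le\mu(\kappa w-1)$ for all $w\in[0,1]$.
\end{claim}

\begin{proof}
For a linear function $L=sw-s_0$, let $F=(k-L)N=M-LN$. Then $F(0)=F(1)=0$. Differentiating twice gives $F''=4H/\sigma^3$, where $H$ is the quartic
$$H(w)=\Big(\frac12-2s\Big)\Big(\frac{\sigma^2}\pi-w\sigma\Big)+\mu w\sigma+(sw-s_0)\Big(\frac{2w\sigma}\pi+1-3w^2\Big).$$
For the two bounds in the claim, its coefficients are as follows, each with error less than $0.001$.
\begin{center}
\begin{tabular}{c|ccccc}
$L$ & $1$ & $w$ & $w^2$ & $w^3$ & $w^4$\\ \hline
$-\pi\mu/2$ & $0.094$ & $-0.500$ & $0.513$ & $-0.500$ & $0.159$\\
$\mu(\kappa w-1)$ & $0.019$ & $-0.021$ & $0.344$ & $-0.640$ & $0.159$
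\end{tabular}
\end{center}
In both cases $H(0)>0>H(1)$. In the first case, $H'\le-0.49+1.03w-0.85w^2<0$ on $[0,1]$. In the second,
$$w^4(H/w^3)'\le-0.054+0.044w-0.343w^2+0.160w^4<0\qquad\text{on }(0,1].$$
So in each case there is $w_0\in(0,1)$ such that $F$ is convex on $[0,w_0]$ and concave on $[w_0,1]$.

In the first case $L(0)=k(0)$, so $F'(0)=0$. Convexity gives $F\ge0$ on $[0,w_0]$, and then concavity gives $F\ge0$ on $[w_0,1]$. In the second case $L(1)=k(1)$, so $F'(1)=0$. Concavity gives $F\le0$ on $[w_0,1]$, and then convexity gives $F\le0$ on $[0,w_0]$.
\end{proof}

\begin{claim}\label{clm:ab}
For all $w\in(0,1)$:
\begin{itemize}
\item[(1)] $a\ge\mu$;
\item[(2)] if $k\le\mu w$, then $b>\mu$;
\item[(3)] $(b-2a)w^2\le\mu\sigma$.
\end{itemize}
\end{claim}

\begin{proof}
Let $E=\pi\sigma N/4=\sigma\psi-\pi w^2/2>0$. By (\ref{eq:ode}) and the definition of $a$,
\begin{equation}\label{eq:Eab}
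Eb=\frac{\pi\mu}2+k\Big(1-\frac{\pi w}\sigma\Big),\qquad Ea=\mu\psi-\frac{kw(2\psi-w)}\sigma.
\end{equation}

(1) By (\ref{eq:Eab}), $a\ge\mu$ is equivalent to $k(2\psi-w)\le\mu w\sigma(\pi/2-\psi)$. Put $u=1-w$. Concavity of $\psi$ gives $\pi w/4\le\psi\le\pi/4-u/2$, so $0<2\psi-w\le\pi/2-1$. We may thus assume $k>0$. By Claim \ref{clm:k},
$$\frac k\mu(2\psi-w)\le(\kappa w-1)\Big(\frac\pi2-1\Big)=\frac\pi2-(\pi-1)u.$$
On the other hand,
\begin{align*}
w\sigma\Big(\frac\pi2-\psi\Big)&\ge(2-4u+3u^2-u^3)\Big(\frac\pi4+\frac u2\Big)\\
&=\frac\pi2-(\pi-1)u+\Big(\frac{3\pi}4-2\Big)u^2+\Big(\frac32-\frac\pi4-\frac u2\Big)u^3,
\end{align*}
and the last two terms are positive.

(2) We have $E(b-\mu)=k(1-\pi w/\sigma)+\mu\sigma(\pi/2-\psi)$. The right side is affine in $k$, so by Claim~\ref{clm:k} it suffices to check its sign at $k=-\pi\mu/2$ and at $k=\mu w$. At the former it is at least $\mu(\pi^2w/4-\psi)>0$. At the latter it is at least $\mu(w-\pi w^2/\sigma+\pi\sigma/4)\ge\mu w>0$, since $\sigma\ge2w$.

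(3) Write $c=\cos y$. By (\ref{eq:y}) and (\ref{eq:Eab}),
$$E(b-2a)=\mu y+k(\sin y-yc),\qquad\frac{E\sigma}{w^2}=\frac{\pi\sin y-2y}{c^2}.$$
Let $K=\max\{0,\kappa w-1\}<3$. Since $k\le\mu K$ and $\sin y\ge yc$, it suffices to show that
$$y\,(2+c^2-Kc^3)\le(\pi-Kc^2)\sin y.$$
The function $\pi\sin y-y(2+\cos y)$ vanishes at $0$ and $\pi/2$, and its second derivative $y\cos y-(\pi-2)\sin y$ is negative in between. This gives the classical bound $y\le\pi\sin y/(2+c)$. As $2+c^2-Kc^3\ge0$, it now suffices that $\pi(2+c^2-Kc^3)\le(2+c)(\pi-Kc^2)$, that is,
$$Kc\,\big(2-(\pi-1)c\big)\le\pi(1-c).$$
If $w\ge0.7$, then $c>0.939>2/(\pi-1)$ and the left side is not positive. If $w<0.7$, then $K<1.63$ and $c<0.94$, so $Kc<\pi/2$. Since $2-(\pi-1)c\le2(1-c)$, the inequality holds in this case too.
\end{proof}

\subsection{The Inequality for One Vertex}

For $w\in(0,1)$ and $\im z>0$, with the angles (\ref{eq:angles}), define
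$$\Phi_w(z)=(k+\mu\re z)\frac{\im z}{|z+w|^2}-b\,\omega+a\,\varphi.$$
We show that $\Phi_w(z)\ge0$ for $|z|\ge1$, beginning with $|z|=1$. There $\Phi_w(e^{\ii\varphi})$ equals
$$\Lambda_w(\varphi)=\frac{(k+\mu\cos\varphi)\sin\varphi}{\sigma+2w\cos\varphi}-b\arg(1+we^{\ii\varphi})+a\varphi,$$
which is smooth for $w\in(0,1)$ and $\varphi\in[0,\pi]$.

\begin{claim}\label{clm:circle}
$\Lambda_w$ vanishes at $0$ and $\pi/2$ and is positive elsewhere on $[0,\pi]$. Also $\Lambda_w'(0)>0$.
\end{claim}

\begin{proof}
Clearly $\Lambda_w(0)=0$ and $\Lambda_w(\pi)=a\pi>0$. The definition of $a$ gives $\Lambda_w(\pi/2)=0$. With $t=\cos\varphi$ and $\Delta=\sigma+2wt>0$,
$$\Delta^2\Lambda_w'=k(\sigma t+2w)+\mu(2wt^3+2\sigma t^2-\sigma)-b(wt+w^2)\Delta+a\Delta^2.$$
This is a cubic in $t$ with leading coefficient $2\mu w>0$. One root is $t=0$, because by (\ref{eq:ode}),
$$\Lambda_w'(\pi/2)=\frac{2kw}{\sigma^2}-\frac\mu\sigma-\frac{bw^2}\sigma+a=\frac{bN-kN'}2-\frac\mu\sigma=0.$$
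Rolle's theorem on $[0,\pi/2]$ gives a second root $t_1\in(0,1)$. The coefficient of $t^2$ is $2\mu\sigma-2(b-2a)w^2$, which is non-negative by Claim \ref{clm:ab}(3). Hence the third root satisfies $t_2\le-t_1<0$, and
$$\Delta^2\Lambda_w'=2\mu w\,t\,(t-t_1)(t-t_2).$$
Thus $\Lambda_w'(0)>0$. On $[0,\pi/2]$, the function $\Lambda_w$ strictly increases and then strictly decreases to $0$. After $\pi/2$ it strictly increases, and then possibly decreases to the positive value $\Lambda_w(\pi)$.
\end{proof}

\begin{claim}\label{clm:vertex}
If $w\in(0,1)$, $\im z>0$ and $|z|\ge1$, then $\Phi_w(z)\ge0$. If also $k\le\mu w$, then
\begin{equation}\label{eq:strict}
\Phi_w(z)\ge\Lambda_w(\varphi)+(b-\mu)\big(\arg(1+we^{\ii\varphi})-\omega\big).
\end{equation}
\end{claim}

\begin{proof}
The triangle with vertices $0$, $z$, $z+w$ has angle $\omega$ at $0$ and angle $\gamma$ at $z+w$. So the pairs $\gamma,\omega>0$ with $\gamma+\omega<\pi$ parametrize the upper half-plane. By the law of sines, $|z|=w\sin\gamma/\sin\omega$ and $|z+w|=w\sin\varphi/\sin\omega$. Writing $k+\mu\re z=(k-\mu w)+\mu\re(z+w)$, we get
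$$\Phi_w(z)=\Big(\frac kw-\mu\Big)\frac{\sin\gamma\,\sin\omega}{\sin(\gamma+\omega)}+\frac\mu2\sin2\gamma-b\,\omega+a(\gamma+\omega).$$

Suppose that $k>\mu w$. With $\omega$ fixed, the derivative in $\gamma$ is
$$\Big(\frac kw-\mu\Big)\frac{\sin^2\omega}{\sin^2(\gamma+\omega)}+\mu\cos2\gamma+a\ge0,$$
by Claim \ref{clm:ab}(1). Since $|z|\ge1$, we can decrease $\gamma$ to $\arcsin((\sin\omega)/w)$, where $|z|=1$. This does not increase $\Phi_w$, so $\Phi_w(z)\ge0$ by Claim \ref{clm:circle}.

Suppose that $k\le\mu w$. Fix $\varphi$ and decrease $|z|$ to $1$, so that $\omega$ increases to $\arg(1+we^{\ii\varphi})$. Throughout, $\gamma>\omega$ because $|z|>w$. The derivative in $\omega$ is therefore
$$\Big(\frac kw-\mu\Big)\frac{\sin(\gamma-\omega)}{\sin\varphi}-\mu\cos2\gamma-b\le-(b-\mu).$$
This proves (\ref{eq:strict}), whose right side is non-negative by Claims \ref{clm:ab}(2) and \ref{clm:circle}.
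\end{proof}

\subsection{Proof for Theorem \ref{thm:insert}}

\begin{proof}
We split the integral (\ref{eq:drop}) at $w=1$. For regular $w\in(0,1)$, the identities (\ref{eq:sums}) and $b=\frac12-k'$ give
$$\sum\Phi_w(z)=-k\,\Xi'+\Big(I-\frac\Xi2\Big)-b(\pi-\Xi)+2\pi a=I-(k\,\Xi)'-\pi(b-2a).$$
Integrating, and using $\Xi(0)=\pi$ and (\ref{eq:total}),
\begin{equation}\label{eq:low}
\int_0^1I\,dw=\ln2+k(1)\,\Xi(1)+\int_0^1\sum\Phi_w(z)\,dw.
\end{equation}

Now let $w>1$ be regular. Since $(\re z+w)\im z/|z+w|^2=\frac12\sin2\gamma$, we have
$$I=\frac\Xi2+\mu w\,\Xi'+\frac\mu2\sum\sin2\gamma.$$
The positive numbers $\tilde\gamma=\pi\gamma/(\pi+\Xi)$ add up to $\pi$, which implies $\sum\sin2\tilde\gamma\ge0$. Indeed, at most one term is negative, and its absolute value is at most the sum of the others because $|\sin|$ is subadditive. Since $\sum|\gamma-\tilde\gamma|=\Xi$, we get $\sum\sin2\gamma\ge-2\,\Xi$. Thus
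$$I\ge\Big(\frac12-2\mu\Big)\Xi+\mu(w\,\Xi)'\ge\mu(w\,\Xi)',\qquad\text{so}\qquad\int_1^{w_*}I\,dw\ge-\mu\,\Xi(1).$$
Adding this to (\ref{eq:low}) and using $k(1)>\mu$, we conclude that
\begin{equation}\label{eq:final}
G(X,0)\ge\ln2+\int_0^1\sum\Phi_w(z)\,dw.
\end{equation}
By Claim \ref{clm:vertex}, $G(X,0)\ge\ln2$.

For the second statement, let $\eta=\epsilon/10$ and $J=[0.1,0.2]$. Call a vertex {\em good} if $|\varphi-\pi/2|<\eta$ and $|z|<1+\eta$. On $J$ we have $k<0$ by Claim \ref{clm:k}, so (\ref{eq:strict}) applies and $b-\mu$ has a positive minimum. By Claim \ref{clm:circle}, $\Lambda_w(\varphi)/\varphi$ extends continuously to $J\times[0,\pi]$ and vanishes only at $\varphi=\pi/2$. It is thus bounded away from zero when $|\varphi-\pi/2|\ge\eta$. When $|\varphi-\pi/2|<\eta$ and $|z|\ge1+\eta$, the last term of (\ref{eq:strict}) is bounded away from zero by (\ref{eq:angles}). So there is $c>0$, depending only on $\epsilon$, with
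$$\Phi_w(z)\ge c\,\varphi\qquad\text{for all $w\in J$ and all vertices that are not good.}$$

Suppose that $G(X,0)<\ln2+c\eta/10$. By (\ref{eq:final}), some regular $w\in J$ has $\sum\Phi_w(z)<c\eta$. For this $w$, the vertices that are not good have total exterior angle less than $\eta$. Since $\sum\varphi=2\pi$ and $\eta<0.1$, exactly four vertices are good. Take the first site $q$ of each. These four sites have moduli in $[1,1+\eta)$, and consecutive arguments differ by $\pi/2$ with error at most $2\eta$. They are therefore within $7\eta<\epsilon$ of the vertices of a square inscribed in the unit circle. Hence $0$ is an $\epsilon$-square center, and we can take $c_\epsilon=\min\{1,c\eta/10\}$.
\end{proof}

\section{Proofs for Section \ref{sec:2d}}

\subsection{Proof for Theorem \ref{thm:sum}}\label{app:sum}

\begin{proof}
Repeated points contribute nothing and can be deleted. For distinct points, the $r_j$ vary continuously, and an $\epsilon$-bad index stays $\epsilon$-bad under a small perturbation. So we may assume that the $x_j$ are in general position and in the interior of $P$. Let $d=\min_jdis(x_j,\partial P)>0$.

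Fix an open disk $B\supset P$, whose radius $R$ depends only on $P$. Choose a finite set $X_0\subset B\setminus P$ that comes within $d/2$ of every point of $\partial P$, and such that $X_0\cup\{x_1,\dots,x_n\}$ is in general position. Let $X_j=X_0\cup\{x_1,\dots,x_j\}$.

If $x\notin P$, then the segment from $x$ to $x_j$ meets $\partial P$, so $\rho_{X_0}(x)\le|x-x_j|-d/2$. Hence the Voronoi cell of $x_j$ in $X_j$ lies in $P$. In particular it is bounded, so $x_j$ is interior to the convex hull of $X_{j-1}$. The drops telescope:
$$\sum_{j=1}^nG(X_{j-1},x_j)=\int_P\ln\rho_{X_0}-\int_P\ln\rho_{X_n}+\frac\mu2\big(W(X_n)-W(X_0)\big).$$
We bound the three terms by quantities that do not depend on $d$ or $X_0$.

The first is at most $|P|\ln(2R)$. For the second, the set $\{x\in P:\rho_{X_n}(x)<s\}$ is covered by $n$ disks of radius $s$ and the $s$-neighborhood of $\partial P$. For $s\le1$ its area is at most $\pi ns^2+O(s)$. Therefore
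$$-\int_P\ln\rho_{X_n}\le|P|\ln\sqrt n+\int_0^{1/\sqrt n}\big(\pi ns^2+O(s)\big)\frac{ds}s=\frac{|P|}2\ln n+O(1).$$
For the third, suppose that the ray from $q\in X_n$ in direction $\theta$ leaves the cell of $q$ at distance $L_q(\theta)\in(0,\infty]$. If it enters the cell of $q'$ there, then $|q-q'|\le2\min\{L_q(\theta),R\}$. So
$$W(X_n)\le4\sum_{q\in X_n}\frac12\int_0^{2\pi}\min\{L_q(\theta),R\}^2\,d\theta\le16\pi R^2,$$
because the summands are the areas of non-overlapping subsets of a disk of radius $2R$. As $W(X_0)\ge0$,
\begin{equation}\label{eq:telescope}
\sum_{j=1}^nG(X_{j-1},x_j)\le\frac{|P|}2\ln n+O(1).
\end{equation}

Call $j\ge2$ {\em marginal} if $dis(x_j,\partial P)\le3r_j$. The marginal points with $r_j\in(t/2,t]$ are more than $t/2$ apart and within $3t$ of $\partial P$, so there are $O(1/t)$ of them. Summing over $t=2R,R,R/2,\ldots$ shows that marginal indices contribute $O(1)$ to $\sum r_j^2$.

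If $j\ge2$ is not marginal, then no point of $X_0$ is within $3r_j$ of $x_j$. So $dis(x_j,X_{j-1})=r_j$, and if $j$ is $\epsilon$-bad then $x_j$ is not an $\epsilon$-square center for $X_{j-1}$. By Theorem \ref{thm:insert}, the $j$-th drop is at least $r_j^2\ln2$, and at least $(1+c_\epsilon)r_j^2\ln2$ if $j$ is $\epsilon$-bad. All other drops are non-negative. Dividing (\ref{eq:telescope}) by $\ln2$ finishes the proof.
\end{proof}

\subsection{Proof for Lemma \ref{lem:cand}}\label{app:cand}

\begin{proof}
Let $x\ne x'$ have radii at least $t$, with $g(x)=(1+\ii)^\ell\zeta$, $g(x')=(1+\ii)^{\ell'}\zeta'$ and $\ell\le\ell'$. If $g(x)=g(x')$, then $|x-x'|\ge2\pi/|\lambda|\ge t$. Otherwise $(1+\ii)^{\ell'-\ell}\zeta'-\zeta$ is a non-zero Gaussian integer, so
$$e^{|\lambda||x-x'|}-1\ge\Big|\frac{g(x')}{g(x)}-1\Big|\ge\frac1{|\zeta|}\ge|\lambda|t.$$
Hence $|x-x'|\ge\ln(1+|\lambda|t)/|\lambda|\ge t-|\lambda|t^2/2$.

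For the count, let $s(x)=\log_{\sqrt2}|g(x)|$ and $u(x)=s(x)+\log_{\sqrt2}(|\lambda|t)$. A point $x$ is a candidate of radius at least $t$ exactly when
$$g(x)\in(1+\ii)^{\lceil u(x)\rceil}\,\mathbb Z[\ii].$$
The function $s$ is affine, with values $0,1,2$ at the vertices of $T$. So $T$ can be cut into $O(1)$ convex pieces, on each of which $\lceil u\rceil$ is constant and $g$ is injective. The image of a piece has a boundary of length $O(1)$, and the cells of the corresponding square lattice have area $2^{\lceil u\rceil}=\Theta(t^2)$. Count the lattice points in each image by area. Since $|g'|^2=2^u/t^2$, the total is
$$\frac1{t^2}\int_T2^{\,u(x)-\lceil u(x)\rceil}\,dx+O(1/t).$$
For $x$ uniform in $T$, the value $s(x)$ has density $\min\{s,2-s\}$ on $[0,2]$. It is therefore uniform modulo~$1$, and so is $u(x)$. Thus the integral equals $|T|\int_0^12^{-v}\,dv=|T|/\ln4$.
\end{proof}

\subsection{Proof for Theorem \ref{thm:upper}}\label{app:upper}

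\begin{proof}
The sequence of created positions does not depend on the instance, and an instance with $m(S)=m$ uses its first $m$ terms. Call a candidate {\em accepted} if its rounding appears in this sequence. Every candidate in $\mathcal L$ has $r^4<r/2\le\tau<r$. So accepted candidates are proper, and their roundings lie in the interiors of their own triangles.

Let $x\in\mathcal L$ be a proper candidate of $T$, of radius $r$, that is not accepted although $dis(x,\partial T)>2r$. Then $\tilde x\in T$ and $dis(\tilde x,\partial T)>r$. So $|\tilde x-\tilde x'|<\tau$ for an earlier accepted candidate $x'$, which must also belong to $T$. We say that $x'$ {\em blocks} $x$. Its radius $r'$ is at least $r$. By Lemma \ref{lem:cand} and the choice of $C$,
$$r-\frac{|\lambda|}2r^2\le|x-x'|<r-\Big(2+\frac{|\lambda|}2\Big)r^2+r^4+r'^4.$$
Hence $r'^4>r^2$, that is, $r'>\sqrt r$.

Now consider the proper candidates of $T$ in $\mathcal L$ with radii in $[t,2t)$. They are at least $t/2$ apart, so $O(1/t)$ of them are within $4t$ of $\partial T$. Any other one that is not accepted is blocked by a proper candidate of radius more than $\sqrt t$. By Lemma \ref{lem:cand} there are $O(1/t)$ such blockers. Each blocks $O(1)$ of the candidates under consideration, since these must lie within $4t$ of its rounding. Summing over the triangles and over the ranges $[t,2t),[2t,4t),\ldots$, we find that at least
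$$\frac{|P|}{t^2\ln4}-O(1/t)$$
candidates of radius at least $t$ are accepted.

For large $m$, this is at least $m$ for some $t=\sqrt{|P|/(m\ln4)}-O(1/m)$. The function $r-Cr^2$ is increasing for $r\le1/(2C)$. So the acceptance test keeps the first $m$ positions at distance at least $t-Ct^2$ from one another and from $\partial P$. This is the stated bound on $ALG(S)$, and the ratio follows from Claim \ref{clm:disp}.

Finally, suppose that the vertices are rational. Then $\lambda_T/\ln\sqrt2\in\mathbb Q(\ii)$ for every $T$, so radii can be compared exactly in rational arithmetic. Creating $m$ positions requires examining $O(m)$ candidates, all with $|\zeta|=O(\sqrt m)$. Each needs a complex logarithm to $O(\log m)$ bits and $O(m)$ exact comparisons of squared distances. The running time is therefore polynomial in $m$.
\end{proof}

\end{document}
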